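\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
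\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ulambda}{{\underline{\smash{\lambda}}}}
\newcommand{\umu}{{\underline{\smash{\mu}}}}
\newcommand{\uRep}{\underline{\smash{\mathrm{Rep}}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Tensor categories from generic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden attached a linear-oligomorphic group to each signature of multi-linear forms, and proposed that such groups should lead to new tensor categories. We confirm this whenever the forms have odd degree: the representations of the group generate a pre-Tannakian category, in which the dimension of the standard representation can be prescribed freely. These categories interpolate the linear algebra of generic forms on $k^n$. As a consequence, every natural linear map built from such forms has generic rank that is eventually polynomial in $n$. For a single symmetric form, a pre-Tannakian interpolation exists exactly when the degree is odd or equal to two. Once a form of degree at least three is present, our categories have zero Lie algebra, and yet contain no non-trivial \'etale algebra.
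\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be a field of characteristic~0. By a \emph{tensor category} we mean an additive $k$-linear symmetric monoidal category. It is \emph{pre-Tannakian} if it is rigid and abelian, objects have finite length, $\Hom$ spaces are finite dimensional, and $\End(\one)=k$. Given a tuple $\ulambda=[\lambda_1,\ldots,\lambda_r]$ of non-empty partitions, a \emph{$\ulambda$-structure} on an object $Y$ is a collection of maps $\bS_{\lambda_i}(Y) \to \one$. A vector space with such a structure is a \emph{$\ulambda$-space}. Three lines of work lead to the problem treated here.

\textit{(a) Interpolation.} Over an algebraically closed field, pre-Tannakian categories of moderate growth come from supergroups \cite{De2}. The first examples of faster growth were the categories $\uRep(\GL_t)$, $\uRep(\mathbf{O}_t)$ and $\uRep(\fS_t)$ of Deligne and Milne \cite{DM,De3}, followed by those of Knop \cite{Kn}. The basic examples are limits of representation categories of larger and larger groups.

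\textit{(b) Oligomorphic groups.} Harman and Snowden \cite{HS1} construct tensor categories from an oligomorphic group with a measure. Their theory accounts for every pre-Tannakian category generated by \'etale algebras \cite{HS3}. It does not account for $\uRep(\GL_t)$.

\textit{(c) Tensor spaces.} The same authors proved that there is a unique universal homogeneous $\ulambda$-space $V_{\ulambda}$ of countable dimension, and that its automorphism group $G_{\ulambda}$ is linear-oligomorphic \cite{HS2}. In \cite{HS4} they extended this to all Zariski classes. A stated motivation is that $\uRep(\GL_t)$ ought to arise from the infinite general linear group, and that other linear-oligomorphic groups might then give new categories; see \cite[\S 1]{HS2}, \cite[\S 1.1]{HS3} and \cite[\S 1.5(c)]{HS4}. As far as we know, this had not been carried out for any form of degree at least three.

There is an evident difficulty. A generic cubic form in many variables has no symmetries except scalars, so there is no sequence of groups to interpolate. We show that one can interpolate the generic forms themselves.

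\subsection{Results}

Call $\ulambda$ \emph{odd} if every $\lambda_i$ has odd size. Let $\Rep(G_{\ulambda})$ be the category of subquotients of finite sums of tensor powers of $V_{\ulambda}$. This category is not rigid. Our first theorem supplies the missing duals.

\begin{theorem} \label{thm:A}
Let $\ulambda$ be odd and let $t \in k$. There is a pre-Tannakian category $\uRep_t(G_{\ulambda})$, generated by an object $X$ of dimension $t$ with a $\ulambda$-structure, such that:
\begin{enumerate}
\item The morphisms between mixed tensor powers of $X$ are the linear combinations of the diagrams of \S \ref{ss:diag}, subject to no further relations.
\item The simple objects are indexed by pairs of partitions.
\item If $k$ is algebraically closed, there is an exact fully faithful tensor functor $\Rep(G_{\ulambda}) \to \uRep_t(G_{\ulambda})$ taking $V_{\ulambda}$ to $X$, with image closed under extensions.
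\end{enumerate}
\end{theorem}

The category has a mapping property (Proposition~\ref{prop:univ}). For the empty tuple and $t$ not an integer, it is $\uRep(\GL_t)$.

A diagram can also be evaluated on a finite dimensional $\ulambda$-space. The next theorem says that the category computes the result when the space is generic.

\begin{theorem} \label{thm:B}
Let $\ulambda$ be odd, and form $\uRep_t(G_{\ulambda})$ over $k(t)$, with $t$ an indeterminate. Let $A$ be a bounded complex of sums of mixed tensor powers of $X$. Then $p_i(t)=\dim H^i(A)$ is a polynomial in $t$. For all large $n$ and a generic $\ulambda$-structure $\omega$ on $k^n$, we have
\begin{displaymath}
\dim_k H^i(A(k^n,\omega))=p_i(n).
\end{displaymath}
\end{theorem}

In particular, any fixed formula made from odd degree tensors, permutations and contractions defines a linear map whose generic rank is eventually polynomial in $n$. This covers all Young flattenings \cite{LO} of a fixed shape. Such ranks have been computed in individual cases, e.g., in \cite{Gu}.

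Say that $\ulambda$ is \emph{interpolable} if the generic $\ulambda$-spaces, viewed as one object of an ultraproduct, come from a pre-Tannakian category (Definition~\ref{defn:interp}). For systems of homogeneous polynomials, we determine exactly when this happens.

\begin{theorem} \label{thm:C}
Every odd tuple is interpolable. A tuple $[(d_1),\ldots,(d_r)]$ is interpolable if and only if either all $d_i$ are odd, or one $d_i$ is~$2$ and the others are~$1$.
\end{theorem}

The second case only gives $\uRep(\mathbf{O}_t)$ again. Our last theorem shows that the odd case is of a different nature from both the classical and the oligomorphic examples.

\begin{theorem} \label{thm:D}
Suppose $\ulambda$ is odd and some $\lambda_i$ has size at least three. Then:
\begin{enumerate}
\item Every \'etale algebra in $\uRep_t(G_{\ulambda})$ is, as an object, a sum of copies of $\one$.
\item The fundamental group of $\uRep_t(G_{\ulambda})$, in the sense of \cite[\S 8]{De1}, has zero Lie algebra.
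\item There is no exact tensor functor from $\uRep_t(G_{\ulambda})$ to $\uRep(\GL_s)$, for any non-integer $s$.
\end{enumerate}
\end{theorem}

An affine group scheme in characteristic~0 that is connected and has zero Lie algebra is trivial. By (a) and (b), the corresponding statement for pre-Tannakian categories is false.

\subsection{Methods and earlier work}

When a tensor of odd degree is viewed as a linear map, it has more inputs than outputs, or fewer. We use this twice. First, it gives the diagram category a triangular decomposition that is compatible with tensor products. Second, it makes every flattening of a random tensor very far from square, and so close to a multiple of an isometry or its adjoint. This yields the exactness statement behind Theorem~\ref{thm:B}.

Rigid categories presented by tensors are well known; see, e.g., \cite{Me}. The diagrams that do not involve $X^*$ are due to Snowden \cite{Sn}, and triangular categories to Sam and Snowden \cite{SS}. The formal passage from a triangular category to an abelian tensor category is not ours. It is the monoidal Ringel duality of Flake and Gruber \cite{FG}, which builds on \cite{BS} and on the t-structure of an exceptional collection \cite{Be}. We include the short argument needed in our case. The norm estimates in \S \ref{s:key} use the standard device of decoupling and iterating the non-commutative Khintchine inequality \cite{HP,BLNH}. Hastings \cite{Ha} used random tensors to find the leading asymptotics of ranks of tensor networks. Theorem~\ref{thm:B} concerns exact ranks, of arbitrary linear combinations of diagrams.

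\subsection{Questions}

We leave the following open.
\begin{enumerate}
\item Can a tuple containing a partition of even size at least four be interpolable? We rule this out only when that partition has one row.
\item We work with diagrams, and do not define measures on linear-oligomorphic groups. Is there such a notion that recovers $\uRep_t(G_{\ulambda})$?
\item What happens in positive characteristic?
\end{enumerate}

\subsection{Outline}

We study diagrams in \S \ref{s:diag}, and build the abelian category in \S \ref{s:ab}. The key result on generic tensors is proved in \S \ref{s:key}. The four theorems above are proved in \S \ref{s:main}.

\subsection{Notation}

The tuple $\ulambda$ is odd unless we say otherwise. We also use:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$x$, $y$, $z$] signed finite sets
\item[$\sigma$, $\tau$] pairs of partitions
\item[$D$, $U$] the spaces of downward and upward morphisms
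\item[$\cA$, $\cK$] the additive diagram category and its bounded homotopy category
\item[$\cT$] the category $\uRep_t(G_{\ulambda})$
\end{description}

\section{Diagrams} \label{s:diag}

\subsection{The diagram category} \label{ss:diag}

For a finite set $I$, let $M(I)$ be the sum of the Specht modules of those $\lambda_i$ of size $|I|$. We regard $M$ as a functor on finite sets and bijections. A $\ulambda$-structure on $Y$ amounts to a family of linear maps $M(I) \to \Hom(Y^{\otimes I},\one)$, natural in $I$, which we write as $m \mapsto \omega_m$.

A \emph{signed set} is a finite set $x=x_+ \sqcup x_-$. Its group of sign-preserving permutations is $\fS_x$. A \emph{diagram} $x \to y$ is a partition of $x \sqcup y$ into \emph{components} of two kinds:
\begin{itemize}
\item \emph{Strands}, which consist of one point of $x_+ \sqcup y_-$ and one point of $x_- \sqcup y_+$. A strand is a \emph{cap} if it lies in $x$, a \emph{cup} if it lies in $y$, and a \emph{through strand} otherwise.
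\item \emph{Blocks}, which are subsets $I \subset x_+ \sqcup y_-$ of odd size, labeled by an element of $M(I)$. The points of a block are its \emph{legs}.
\end{itemize}
Define $\Hom(x,y)$ to be the direct sum, over all such partitions, of the tensor product of the spaces $M(I)$ over the blocks.

To compose $x \to y$ with $y \to z$, glue along $y$ and replace each closed loop of strands by the scalar $t$. Because of the signs, the path that leaves a block along one of its legs runs only through strands, and ends in $x_+ \sqcup z_-$. So blocks are never joined, and the result is again a diagram. Disjoint union makes this a rigid symmetric monoidal category, in which duality reverses signs. We write $X$ for a positive point, so that $x$ is the object $X^{\otimes x_+} \otimes (X^*)^{\otimes x_-}$.

Let $\cA$ be the rigid tensor category obtained by adjoining finite direct sums, and images of idempotents of the algebras $k[\fS_x]$. Each object of $\cA$ is a direct sum of objects
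\begin{displaymath}
X_{\sigma}=\bS_{\sigma_+}(X) \otimes \bS_{\sigma_-}(X^*),
\end{displaymath}
where $\sigma=(\sigma_+,\sigma_-)$ is a pair of partitions. The \emph{size} of $X_{\sigma}$ is $|\sigma|=|\sigma_+|+|\sigma_-|$.

Suppose $Y$ is an object of dimension $t$ in a rigid abelian tensor category $\cC$, with a $\ulambda$-structure $\omega$. Read strands as identity, evaluation or co-evaluation maps, and read a block labeled $m$ as $\omega_m$. This defines a tensor functor $\cA \to \cC$, which we denote by $A \mapsto A(Y,\omega)$.

\subsection{Downward and upward diagrams}

A component of a diagram $x \to y$ is \emph{downward} if more than half its points are in $x$, and \emph{upward} if more than half are in $y$. Since blocks have odd size, every other component is a through strand. A diagram is \emph{downward} if it has no upward component, and \emph{upward} if it has no downward component. These span subspaces $D(x,y)$ and $U(x,y)$ of $\Hom(x,y)$, which duality interchanges. A downward diagram $x \to y$ is either a bijection or has $|y|<|x|$.

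Downward diagrams are closed under composition, and their composition creates no loops. Indeed, a downward diagram has no cups, so every positive point of its target is joined to its source by a through strand. It follows that a composite has no cups or loops, and that no block loses any legs in the source. We let $\cA^{\downarrow} \subset \cA$ be the subcategory with the same objects and the downward morphisms. It is closed under tensor product, and does not depend on $t$.

In the statements below, sums over $z$ run over isomorphism classes of signed sets.

\begin{proposition} \label{prop:tri}
Composition gives an isomorphism
\begin{displaymath}
\bigoplus_z U(z,y) \otimes_{\fS_z} D(x,z) \to \Hom(x,y).
\end{displaymath}
\end{proposition}

\begin{proof}
Labels are carried along unchanged. It therefore suffices to show that each unlabeled diagram $\theta \colon x \to y$ has a factorization that is unique up to a unique relabeling of $z$.

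Let $z$ have one point for each through strand of $\theta$, one negative point for each leg in $y$ of a downward block, and one positive point for each leg in $x$ of an upward block. Put the downward components of $\theta$ into $\phi \colon x \to z$ and the upward ones into $\psi \colon z \to y$, and join the remaining points by the evident through strands. Then $\theta=\psi\phi$.

Conversely, let $\phi \colon x \to z$ be downward and $\psi \colon z \to y$ upward. As $\phi$ has no cups and $\psi$ has no caps, a leg in $z$ of a block of either diagram continues along a through strand of the other. Thus the downward components of $\psi\phi$ are those of $\phi$, the upward ones are those of $\psi$, and the recipe above recovers $z$, $\phi$ and $\psi$.
\end{proof}

\subsection{Tensor products}

Let $R(z,z';y)$ be the span of the downward diagrams $z \sqcup z' \to y$ in which no component has more than half its points in $z$, or more than half in $z'$.

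\begin{proposition} \label{prop:tensor}
The map $\rho \otimes \phi \otimes \phi' \mapsto \rho \circ (\phi \otimes \phi')$ gives an isomorphism
\begin{displaymath}
\bigoplus_{z,z'} R(z,z';y) \otimes_{\fS_z \times \fS_{z'}} \big( D(x,z) \otimes D(x',z') \big) \to D(x \sqcup x',y).
\end{displaymath}
\end{proposition}

\begin{proof}
Again we may ignore labels. Let $\theta \colon x \sqcup x' \to y$ be downward. Call a component \emph{$x$-heavy} if more than half its points are in $x$, and similarly for $x'$. No component is both. Let $z$ consist of the points of $x$ that are not on an $x$-heavy component, together with a new negative point $\bar{p}$ for each leg $p \notin x$ of an $x$-heavy block. Let $\phi \colon x \to z$ consist of the $x$-heavy components, with each such $p$ replaced by $\bar{p}$, and of identity strands. Define $z'$ and $\phi'$ in the same way. Let $\rho \colon z \sqcup z' \to y$ consist of the components of $\theta$ that are not heavy, and of a strand from each $\bar{p}$ to $p$. If $\bar{p} \in z$ then $p$ lies in $y_-$ or $z'_+$, and similarly if $\bar{p} \in z'$. Hence $\rho$ belongs to $R(z,z';y)$, and $\theta=\rho \circ (\phi \otimes \phi')$.

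Conversely, start with any $\rho$, $\phi$, $\phi'$, and let $\theta$ be the composite. Since $\rho$ has no cap inside $z$, a leg in $z$ of a block of $\phi$ continues to $y$, or through $z'_+$ to $x'$. So the caps and blocks of $\phi$ become $x$-heavy components of $\theta$, and acquire no new points in $x$. The same holds for $\phi'$. Any other component of $\theta$ is a component of $\rho$ prolonged by through strands, and so is not heavy. Therefore the recipe above recovers $\rho$, $\phi$ and $\phi'$, up to a unique relabeling of $z$ and $z'$.
\end{proof}

\section{The abelian category} \label{s:ab}

In \S \ref{s:ab}, we construct $\uRep_t(G_{\ulambda})$ inside the bounded homotopy category $\cK=K^b(\cA)$. Note that $\cK$ is a rigid tensor category with finite dimensional $\Hom$ spaces.

\subsection{Standard complexes}

A \emph{$D$-module} is a linear functor from $\cA^{\downarrow}$ to finite dimensional vector spaces that vanishes on all large signed sets. The module $D(X_{\sigma},-)$ is projective. It has a simple quotient $E_{\sigma}$ concentrated in size $|\sigma|$, and the kernel is supported in smaller sizes. The $E_{\sigma}$ are all the simple modules. By induction on size, every module has a finite resolution by sums of the $D(X_{\sigma},-)$. Hence $C \mapsto D(C,-)$ is an anti-equivalence from $K^b(\cA^{\downarrow})$ to the bounded derived category of $D$-modules.

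\begin{definition}
The \emph{standard complex} $\Delta_{\sigma}$ is the complex in $\cA^{\downarrow}$ for which $D(\Delta_{\sigma},-)$ is the minimal projective resolution of $E_{\sigma}$. The \emph{costandard complex} $\nabla_{\sigma}$ is the dual of $\Delta_{(\sigma_-,\sigma_+)}$.
\end{definition}

Thus $\Delta_{\sigma}$ has $X_{\sigma}$ in degree~0, and its other terms lie in positive degrees and have smaller size. It is defined over $\bQ$ and does not depend on $t$. The differentials of $\nabla_{\sigma}$ are upward. There are maps $\Delta_{\sigma} \to X_{\sigma} \to \nabla_{\sigma}$.

Call a bounded complex $C$ in $\cA^{\downarrow}$ \emph{good} if $D(C,y)$ has cohomology only in degree~0, for all $y$. Objects of $\cA^{\downarrow}$ are good, and so are standard complexes.

\begin{proposition} \label{prop:std}
We have the following:
\begin{enumerate}
\item A good complex is a finite iterated extension of standard complexes in $K^b(\cA^{\downarrow})$.
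\item A tensor product of good complexes is good.
\item $\Hom_{\cK}(\Delta_{\sigma},\nabla_{\tau}[i])$ is $k$ if $\sigma=\tau$ and $i=0$, and is zero otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take a composition series of the module $H^0(D(C,-))$.

(b) The isomorphism in Proposition~\ref{prop:tensor} is natural for downward morphisms in $x$ and $x'$, so we may replace these by complexes. Now apply the K\"unneth formula, noting that the group algebras involved are semi-simple.

(c) By Proposition~\ref{prop:tri}, the $\Hom$ complex is $\bigoplus_z U(z,\nabla_{\tau}) \otimes_{\fS_z} D(\Delta_{\sigma},z)$. The second factor has cohomology only in degree~0 and for one $z$, where it is the absolutely irreducible representation of $\fS_z$ indexed by $\sigma$. By duality, the same holds for the first factor and $\tau$. The result follows from Schur's lemma.
\end{proof}

\subsection{The t-structure}

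Let $\cK_n \subset \cK$ consist of the objects isomorphic to complexes whose terms have size at most $n$. By induction on $n$, it is generated as a triangulated category by the $\Delta_{\sigma}$ with $|\sigma| \le n$, and also by the $\nabla_{\sigma}$ with $|\sigma| \le n$.

Let $\cS_n$ be the semi-simple category $\bigoplus_{|z|=n} \Rep(\fS_z)$. By Proposition~\ref{prop:tri}, it is the quotient of the size $\le n$ part of $\cA$ by the morphisms that factor through size $<n$. Concretely, the quotient kills all diagrams other than bijections between sets of size $n$. We obtain a functor $\gr_n \colon \cK_n \to K^b(\cS_n)$ that kills $\cK_{n-1}$.

\begin{proposition} \label{prop:t}
We have the following:
\begin{enumerate}
\item The kernel of $\gr_n$ is $\cK_{n-1}$.
\item There is a bounded t-structure on $\cK$ such that $\cK^{\le 0}$ is generated under extensions by the $\Delta_{\sigma}[i]$ with $i \ge 0$, and $\cK^{\ge 0}$ by the $\nabla_{\sigma}[i]$ with $i \le 0$.
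\item Objects of the heart have finite length. The simple objects, up to isomorphism and without repetition, are the images $L_{\sigma}$ of the maps $H^0(\Delta_{\sigma}) \to H^0(\nabla_{\sigma})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|\sigma|=|\tau|=n$. By Proposition~\ref{prop:std}(c), there are no non-zero maps from $\Delta_{\sigma}$ to $\cK_{n-1}$, or from $\cK_{n-1}$ to $\nabla_{\tau}$. The cone of $\Delta_{\tau} \to \nabla_{\tau}$ lies in $\cK_{n-1}$, and likewise for $\sigma$, so
\begin{displaymath}
\Hom(\Delta_{\sigma},\Delta_{\tau}[i])=\Hom(\Delta_{\sigma},\nabla_{\tau}[i])=\Hom(\nabla_{\sigma},\nabla_{\tau}[i]).
\end{displaymath}
Thus the sums of shifts of standard complexes of size $n$ form a triangulated subcategory, which $\gr_n$ identifies with $K^b(\cS_n)$. The same is true for costandard complexes. Either subcategory generates $\cK_n$ together with $\cK_{n-1}$. Consequently every $A \in \cK_n$ fits into triangles
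\begin{displaymath}
A_! \to A \to A' \to, \qquad A'' \to A \to A_* \to,
\end{displaymath}
with $A_!$ in the first subcategory, $A_*$ in the second, and $A',A'' \in \cK_{n-1}$. This proves (a). It also shows that $\cK_n$ is a recollement of $\cK_{n-1}$ and $K^b(\cS_n)$, with quotient functor $\gr_n$.

By induction, glue the t-structure on $\cK_{n-1}$ to the usual one on $K^b(\cS_n)$ \cite[1.4.10]{BBD}. By definition, $A \in \cK_n^{\le 0}$ if and only if $A' \in \cK_{n-1}^{\le 0}$ and $A_!$ is a sum of objects $\Delta_{\sigma}[i]$ with $i \ge 0$. There is a dual description of $\cK_n^{\ge 0}$. These t-structures are bounded and compatible as $n$ varies, which proves (b).

The simple objects in the heart of $\cK_n$ are those in the heart of $\cK_{n-1}$ and the intermediate extensions $L_{\sigma}$ with $|\sigma|=n$ \cite[1.4.26]{BBD}. The kernel of $H^0(\Delta_{\sigma}) \to L_{\sigma}$ lies in $\cK_{n-1}$. So does the cokernel of $H^0(A_!) \to A$, for $A$ in the heart. Finite length follows by induction.
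\end{proof}

\begin{definition}
We define $\cT=\uRep_t(G_{\ulambda})$ to be the heart of this t-structure.
\end{definition}

\begin{theorem} \label{thm:pretan}
The category $\cT$ is closed under tensor products and duals in $\cK$, and is pre-Tannakian. It contains $\cA$ and all good complexes. Each of its objects is a subquotient of an object of $\cA$.
\end{theorem}

\begin{proof}
Duality interchanges $\cK^{\le 0}$ and $\cK^{\ge 0}$, by their descriptions. Good complexes lie in $\cK^{\le 0}$ by Proposition~\ref{prop:std}(a). In particular $\Delta_{\sigma} \otimes \Delta_{\tau}$ does, so $\cK^{\le 0}$ is closed under tensor product. By duality, so is $\cK^{\ge 0}$. Similarly, $\cA$ lies in $\cK^{\le 0}$ and is closed under duality, so it lies in $\cT$. Thus $\cT$ is a rigid tensor category with $\End(\one)=k$, and it is pre-Tannakian by Proposition~\ref{prop:t}(c).

An object $A$ of $\cK$ is now a complex in the abelian category $\cT$. Its cohomology as such is naturally isomorphic to its cohomology for the t-structure, since the spectral sequence of the stupid filtration has only one row. In particular $\Delta_{\sigma}$ has no negative cohomology, so good complexes lie in $\cT$. Also, any $A \in \cT$ is isomorphic to $H^0(A)$, which is a subquotient of $A^0$.
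\end{proof}

\subsection{The mapping property}

Let $\cC$ be a rigid abelian tensor category, and let $\omega$ be a $\ulambda$-structure on an object $Y$ of dimension $t$. We call $(Y,\omega)$ \emph{regular} if each complex $\Delta_{\sigma}(Y,\omega)$ is exact in positive degrees.

\begin{proposition} \label{prop:univ}
There is an exact tensor functor $\cT \to \cC$ taking $X$, with its $\ulambda$-structure, to $(Y,\omega)$ if and only if $(Y,\omega)$ is regular. It is then given by $A \mapsto H^0(A(Y,\omega))$.
\end{proposition}

\begin{proof}
Tensor product and duality are exact on $\cC$, so $A \mapsto A(Y,\omega)$ is a triangulated tensor functor from $\cK$ to the bounded derived category of $\cC$. If $(Y,\omega)$ is regular, this functor is right t-exact by Proposition~\ref{prop:t}(b), and then left t-exact by duality. It therefore restricts to an exact tensor functor on hearts. Conversely, an exact tensor functor $\Phi$ as in the statement satisfies $\Phi(H^i(A)) \cong H^i(A(Y,\omega))$, naturally in $A \in \cK$. Taking $A=\Delta_{\sigma}$ gives regularity, and taking $A \in \cT$ gives the formula.
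\end{proof}

\section{The key result} \label{s:key}

The following theorem says that generic finite dimensional $\ulambda$-spaces become regular in the limit.

\begin{theorem} \label{thm:key}
Fix $\sigma$. For all large $n$, the $\ulambda$-structures $\omega$ on $k^n$ for which $\Delta_{\sigma}(k^n,\omega)$ is exact in positive degrees form a non-empty Zariski open set, defined over $\bQ$.
\end{theorem}

The set is open and defined over $\bQ$ by semi-continuity of rank, so it is enough to find one real point. We choose it at random. We show that the downward diagrams and their adjoints then nearly satisfy certain commutation relations (Lemma~\ref{lem:wick}), and that these relations force exactness (Lemma~\ref{lem:hilb}).

\begin{lemma} \label{lem:free}
It suffices to prove the theorem when each $M(I)$ is a free $k[\fS_I]$-module.
\end{lemma}

\begin{proof}
Enlarge $\ulambda$ to an odd tuple for which $M'=M \oplus M''$ is free, and use primes for the associated objects. Let $R(z,y)$ be spanned by the downward diagrams with no caps and with all labels in $M''$. A downward diagram factors uniquely by first applying its caps and its blocks labeled in $M$. Thus
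\begin{displaymath}
D'(x,y)=\bigoplus_z R(z,y) \otimes_{\fS_z} D(x,z).
\end{displaymath}
It follows that $\Delta_{\sigma}$ is good for the larger tuple, and so is an iterated extension of finitely many complexes $\Delta'_{\tau}$. If a structure for the larger tuple makes these exact in positive degrees, then its restriction to $M$ does the same for $\Delta_{\sigma}$.
\end{proof}

For the rest of \S \ref{s:key} we assume that $M$ is free and $k=\bR$. A $\ulambda$-structure is then a finite list of multi-linear forms of odd degree, with no symmetry imposed. We use the word ``diagram'' only for the following basis of $D(x,y)$: each block is assigned one of the forms, and its legs are matched with the \emph{slots} of that form. These diagrams are closed under composition, and $\fS_y$ permutes them freely.

Call a diagram $x \to y$ \emph{elementary} if exactly one component is not a through strand. The points of $x$ on that component form its \emph{support}. Every diagram other than a bijection is a composite of elementary ones.

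Give $\bR^n$ its usual inner product, and let the coefficients of all the forms be independent standard Gaussians. For a diagram $\phi \colon x \to y$, put
\begin{displaymath}
[\phi]=n^{(|y_+|-|x_+|)/2} \, \phi(\bR^n,\omega).
\end{displaymath}
This rescaling changes the evaluation functor only by a natural isomorphism. In what follows, a star on an operator denotes its adjoint, norms are operator norms, and implied constants do not depend on $n$.

We need the non-commutative Khintchine inequality \cite[Theorem~4.1.1]{Tr}. If $A_I$ are $N_1 \times N_2$ matrices and $g_I$ are independent standard Gaussians, then
\begin{equation} \label{eq:nck}
\bE \Big\| \sum_I g_I A_I \Big\| \le \sqrt{2\log(N_1+N_2)} \, \max\Big( \Big\| \sum_I A_IA_I^* \Big\|, \Big\| \sum_I A_I^*A_I \Big\| \Big)^{1/2}.
\end{equation}
The last factor is the larger of the norms of the two matrices obtained from the array $A$ by counting $I$ as part of the input index or as part of the output index.

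\begin{lemma} \label{lem:chaos}
Let $A_{IJ}$ be matrices whose number and dimensions are bounded by a power of $n$. Let $\nu$ be the largest norm of the four matrices obtained by counting each of $I$ and $J$ as an input or an output index. Put $B(g,g')=\sum g_I g'_J A_{IJ}$, where $g$ and $g'$ are independent standard Gaussian vectors. Then
\begin{displaymath}
\bE \| B(g,g') \| = O(\nu \log n), \qquad \bE \| B(g,g)-\bE B(g,g) \| = O(\nu \log n).
\end{displaymath}
\end{lemma}

\begin{proof}
For the first bound, apply \eqref{eq:nck} in $g$ with $g'$ fixed, and then apply it in $g'$ to each of the two resulting matrices. By Jensen's inequality, the second quantity is at most $\bE \| B(g,g)-B(g',g') \|$. Now $B(g,g)-B(g',g')=B(p,q)+B(q,p)$, where $p=(g+g')/\sqrt{2}$ and $q=(g-g')/\sqrt{2}$ are again independent standard Gaussian vectors. So the second bound follows from the first.
\end{proof}

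\begin{lemma} \label{lem:wick}
Let $a \colon x \to y$ and $b \colon x \to y'$ be elementary. As $n \to \infty$, either $\bE \| [a][b]^* \| \to 0$, or there are diagrams $\alpha$ and $\beta$ with $\alpha a=\beta b$ such that
\begin{displaymath}
\bE \big\| [a][b]^*-[\alpha]^*[\beta] \big\| \to 0.
\end{displaymath}
If $a=b$, the latter holds with $\alpha$ and $\beta$ the identity.
\end{lemma}

\begin{proof}
If the supports are disjoint, let $\alpha$ apply the component of $b$ and let $\beta$ apply the component of $a$. Then $[a][b]^*=[\alpha]^*[\beta]$ exactly. So assume the supports meet. By taking adjoints, we may interchange $a$ and $b$ when convenient.

\textit{Two caps.} If they share both points, then $a=gb$ for a bijection $g$, and $[a][b]^*=[g]$. If they share one point, then $[a][b]^*$ is $1/n$ times a permutation matrix.

In the other cases we meet arrays that are products of Kronecker deltas, each index occurring in exactly one delta. We call the deltas \emph{edges}. However the indices are split into inputs and outputs, the resulting matrix is a tensor product of identity matrices and of vectors or covectors $\sum_i e_i \otimes e_i$. Its norm is thus $n^{c/2}$, where $c$ is the number of edges with both ends on the same side.

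\textit{A block and a cap.} Say the block of $a$ has $d$ legs, of which $h>d/2$ are in $x$, and $b$ is a cap. They share one point. We have $[a][b]^*=n^{-(h+1)/2}\sum_I \omega_I A_I$, where $h-1$ edges join $I$ to the input and $d-h+1$ edges join $I$ to the output. Both numbers are at most $h$. By \eqref{eq:nck}, the expected norm is $O(n^{-1/2}\log n)$.

\textit{Two blocks.} Say they have $d$ and $d'$ legs, of which $h>d/2$ and $h'>d'/2$ are in $x$, and they share $r \ge 1$ points. Let $\omega$ and $\omega'$ be their forms. Then
\begin{displaymath}
[a][b]^*=n^{-(h+h')/2} \sum_{I,J} \omega_I \omega'_J A_{IJ}.
\end{displaymath}
Here $r$ edges join $I$ to $J$. There are $h-r$ edges from $I$ to the input, and $d-h$ from $I$ to the output. There are $d'-h'$ edges from $J$ to the input, and $h'-r$ from $J$ to the output. All other edges join the input to the output. For the four ways of placing $I$ and $J$, the values of $c$ are therefore
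\begin{displaymath}
h+(d'-h'), \qquad (d-h)+h', \qquad h+h'-2r, \qquad (d-h)+(d'-h').
\end{displaymath}
Each is at most $h+h'-1$. By Lemma~\ref{lem:chaos}, the expected distance from $[a][b]^*$ to its mean is $O(n^{-1/2}\log n)$. If the two forms are different then the mean is zero, and we are done.

Suppose the forms are the same. The mean is $n^{-(h+h')/2}\sum_I A_{II}$. To compute it, join each slot of the first block to the same slot of the second. This produces $\ell$ closed loops and some paths, of which $c$ have both ends on the same side. The mean has norm $n^{(2\ell+c-h-h')/2}$.

Call a slot of either block \emph{active} if its leg is in $x$. There are $h+h'$ active slots, and each of the $r$ shared points accounts for two of them. A loop passes through a shared point, so it contains at least two active slots. A path begins at a slot of the first block and ends at a slot of the second. If both its ends are inputs then its first slot is active, and if both are outputs then its last slot is active. Hence $2\ell+c \le h+h'$, and the mean tends to zero unless equality holds.

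Equality holds exactly when each shared point occupies the same slot in both blocks, and no other slot is active in both. In that case, let $\gamma$ be the elementary diagram whose block has as support the union of the two supports, with each point in its given slot. Then $\gamma=\alpha a=\beta b$, where $\alpha$ consists of $h'-r$ caps and $\beta$ of $h-r$ caps, together with through strands. There are $r$ loops, and the mean equals $[\alpha]^*[\beta]$. This includes the case $a=b$.
\end{proof}

\begin{lemma} \label{lem:hilb}
Let $H$ be a functor from diagrams between signed sets of size at most $|\sigma|$ to real Hilbert spaces and bounded operators, under which bijections act by isometries. Write $\phi$ for $H(\phi)$. Suppose that $aa^*=1$ for all elementary $a$, and that the following holds for all elementary $\phi$ and $\psi$ with the same source:
\begin{itemize}
\item[$(\ast)$] Either $\phi\psi^*=0$, or $\phi\psi^*=\alpha^*\beta$ for some diagrams $\alpha$, $\beta$ with $\alpha\phi=\beta\psi$ as diagrams.
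\end{itemize}
Then $H(\Delta_{\sigma})$ is exact in positive degrees.
\end{lemma}

\begin{proof}
Clearly $\psi\psi^*=1$ for all $\psi$. We claim that $(\ast)$ holds for all $\phi$ and $\psi$ with the same source $x$, and prove this by induction on $|x|$. It is clear if either one is a bijection. Otherwise write $\phi=\phi_1 a$ and $\psi=\psi_1 b$ with $a$ and $b$ elementary. Apply the hypothesis once and the inductive hypothesis three times. Either some product vanishes, and then $\phi\psi^*=0$, or we obtain
\begin{displaymath}
ab^*=\alpha_0^*\beta_0, \qquad \phi_1\alpha_0^*=\alpha_1^*\beta_1, \qquad \beta_0\psi_1^*=\alpha_2^*\beta_2, \qquad \beta_1\alpha_2^*=\alpha_3^*\beta_3.
\end{displaymath}
Then $\phi\psi^*=(\alpha_3\alpha_1)^*(\beta_3\beta_2)$, and the four commutative squares give
\begin{displaymath}
\alpha_3\alpha_1\phi=\alpha_3\beta_1\alpha_0 a=\beta_3\alpha_2\beta_0 b=\beta_3\beta_2\psi.
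\end{displaymath}
This proves the claim.

Let $H^{\circ}(z) \subset H(z)$ be the common kernel of the non-bijective diagrams with source $z$, and let $\pi$ be the orthogonal projection onto it. Consider the map, natural in $x$,
\begin{displaymath}
\rho \colon H(x) \to \bigoplus_z \Hom_{\fS_z}(D(x,z),H^{\circ}(z)), \qquad \rho(v)(\phi)=\pi\phi v.
\end{displaymath}
If $v \ne 0$, choose $\phi$ with target of minimal size such that $\phi v \ne 0$. Then $\pi\phi v=\phi v$, so $\rho$ is injective.

Now let $\psi \colon x \to z$ and $w \in H^{\circ}(z)$. If $\phi=g\psi$ for a bijection $g$, then $\rho(\psi^*w)(\phi)=gw$. For any other $\phi$, the value is zero or $\pi\alpha^*\beta w$, where $\alpha$ and $\beta$ are not both bijections. If $\beta$ is not a bijection then $\beta w=0$. If $\alpha$ is not then $\alpha\pi=0$, and so $\pi\alpha^*=0$. Thus $\rho(\psi^*w)$ is supported on the $\fS_z$-orbit of $\psi$, and takes the value $w$ at $\psi$. Such elements span the target, so $\rho$ is an isomorphism.

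It follows that $H(\Delta_{\sigma}) \cong \bigoplus_z \Hom_{\fS_z}(D(\Delta_{\sigma},z),H^{\circ}(z))$. This has cohomology only in degree~0, since $\Delta_{\sigma}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Up to isomorphism, there are finitely many pairs of elementary diagrams with source of size at most $|\sigma|$. We can thus choose structures $\omega_n$ on $\bR^n$ for which all the corresponding norms in Lemma~\ref{lem:wick} tend to zero. The case $a=b$ shows that each $[\phi]$ is then bounded as $n$ varies. Let $(C_n,\partial)$ be the complex obtained from $\Delta_{\sigma}$ by applying $\phi \mapsto [\phi]$. It is isomorphic to $\Delta_{\sigma}(\bR^n,\omega_n)$.

Suppose that for some $i>0$ we have $H^i(C_n) \ne 0$ for infinitely many $n$. For these $n$, choose a cocycle $v_n \in C_n^i$ of norm one that is orthogonal to the coboundaries. Fix a non-principal ultrafilter on this set of $n$. Let $H(x)$ be the Hilbert space ultraproduct of the spaces $(\bR^n)^{\otimes x}$, that is, bounded sequences modulo those with limit zero. Then $H$ satisfies the hypotheses of Lemma~\ref{lem:hilb}. The sequence $(v_n)$ is a cocycle in $H(\Delta_{\sigma})$, so it is the coboundary of a bounded sequence $(w_n)$. But then
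\begin{displaymath}
1=\lim \langle v_n,v_n \rangle=\lim \langle v_n,\partial w_n \rangle=0,
\end{displaymath}
a contradiction. So $C_n$ is exact in positive degrees for all large $n$.
\end{proof}

\section{The main theorems} \label{s:main}

\subsection{Representations of $G_{\ulambda}$}

Call a signed set \emph{positive} if it has no negative points. All diagrams between positive sets are downward. Let $\cA^+ \subset \cA$ be the full subcategory of sums of objects $\bS_{\mu}(X)$. We use the following known result; see \cite[\S 4]{HS2} and \cite{Sn}, and also \cite{DS} for the invariant theory.

\begin{theorem}[Harman--Snowden, Snowden] \label{thm:HS}
Let $k$ be algebraically closed. The tensor functor $\cA^+ \to \Rep(G_{\ulambda})$ taking $X$ to $V_{\ulambda}$ is fully faithful. The objects in its image are injective, and every object of $\Rep(G_{\ulambda})$ has a finite resolution by them.
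\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Everything except (c) is contained in Proposition~\ref{prop:t} and Theorem~\ref{thm:pretan}. By Theorem~\ref{thm:HS}, the bounded derived category of $\Rep(G_{\ulambda})$ is tensor equivalent to the full subcategory $K^b(\cA^+)$ of $\cK$. Let $C$ be a complex in $\cA^+$ resolving an object of $\Rep(G_{\ulambda})$. By injectivity, $D(C,z)$ has cohomology only in degree~0 when $z$ is positive. For $x$ positive and $y$ arbitrary, a downward diagram factors uniquely by first applying the blocks contained in $x$. Thus
\begin{displaymath}
D(x,y)=\bigoplus_{z \text{ positive}} R(z,y) \otimes_{\fS_z} D(x,z),
\end{displaymath}
where $R(z,y)$ is spanned by the downward diagrams with no block contained in $z$. So $C$ is good, and lies in $\cT$. The resulting tensor functor $\Rep(G_{\ulambda}) \to \cT$ is the restriction of a fully faithful triangulated functor. It is therefore exact, fully faithful, and bijective on $\operatorname{Ext}^1$.
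\end{proof}

\subsection{Interpolation}

We now deduce the results on generic tensors from Theorem~\ref{thm:key}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Work over $k(t)$. Any finite collection of objects, maps and homotopies in $\cK$ involves finitely many rational functions. It can thus be specialized to $t=n$ for large $n$, and then evaluated on $(k^n,\omega)$. This preserves isomorphisms and distinguished triangles.

Let $B \in \cT$. Both $B$ and $B^*$ are built by finitely many extensions from objects $\Delta_{\sigma}[i]$ with $i \ge 0$. By Theorem~\ref{thm:key}, for large $n$ and generic $\omega$, neither $B(k^n,\omega)$ nor its dual has cohomology in positive degrees. So $B(k^n,\omega)$ has cohomology only in degree~0, of dimension equal to its Euler characteristic. This is the value at $n$ of $\dim B=\sum_j (-1)^j \dim B^j$, which is a polynomial in $t$.

Apply this to the objects $B_i=H^i(A)$. The truncation triangles of $A$ then show that $H^i(A(k^n,\omega)) \cong H^0(B_i(k^n,\omega))$, and the theorem follows.
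\end{proof}

\begin{example}
Let $\ulambda=[(3)]$ and $\sigma=(\emptyset,(j))$. The only downward diagrams out of a set of negative points are bijections, so $\Delta_{\sigma}=\Sym^j(X^*)$. The object $\nabla_{\sigma}$ is the quotient of this by the images of all upward maps from smaller sets. That is the degree $j$ piece of the Jacobian ring: the quotient of $\Sym(X^*)$ by the ideal generated by the image of $X \to \Sym^2(X^*)$. Hence each graded piece of the Jacobian ring is a simple object. The Jacobian ring of a smooth cubic in $n$ variables has Hilbert series $(1+u)^n$, so $\dim L_{\sigma}=\binom{t}{j}$. For $j=3$, this object interpolates the tangent space to the moduli space of cubic hypersurfaces.
\end{example}

\begin{remark}
Let $\ulambda$ be any tuple, and consider a Zariski class whose weakly homogeneous member has odd type $\umu$, in the sense of \cite[\S 7]{HS4}. Its generic member in dimension $n$ is obtained from a generic $\umu$-structure by a fixed formula. Substituting this formula turns $\ulambda$-diagrams into linear combinations of $\umu$-diagrams. So generic ranks are eventually polynomial on such a class as well.
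\end{remark}

Fix a non-principal ultrafilter on the positive integers. Let $\cV$ be the ultrapower of the category of finite dimensional complex vector spaces. It is a rigid abelian tensor category over the ultrapower ${}^*\bC$. Let $\omega_n$ be a $\ulambda$-structure on $\bC^n$ whose coordinates are algebraically independent over $\bQ$. The sequence $(\bC^n,\omega_n)$ is a $\ulambda$-structure on an object of $\cV$, whose dimension $t=(n)_n$ is transcendental over $\bQ$.

\begin{definition} \label{defn:interp}
An arbitrary tuple $\ulambda$ is \emph{interpolable} if $(\bC^n,\omega_n)_n$ is the image of a $\ulambda$-structure under an exact tensor functor $\cC \to \cV$, where $\cC$ is pre-Tannakian over a subfield of ${}^*\bC$.
\end{definition}

\subsection{Forms of even degree}

Let $V=\bC^n$ and $m \ge 2$. We view $\Sym^j(V)$ as polynomials on $V^*$, with $\langle p,\ell^j \rangle=p(\ell)$. A form $\omega \in \Sym^{2m}(V^*)$ has a catalecticant
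\begin{displaymath}
C(\omega) \colon \Sym^m(V) \to \Sym^m(V^*), \qquad \langle q,C(\omega)p \rangle=\langle pq,\omega \rangle.
\end{displaymath}
We have $C(\ell^{2m})p=p(\ell)\ell^m$. Summing over vectors $\ell$ whose $m$th powers form a basis, we see that $C(\omega)$ is generically invertible. Its inverse lies in $\Sym^m(V)^{\otimes 2}$, and multiplying the two factors gives $\omega^{\vee} \in \Sym^{2m}(V)$. Put $T(\omega)=C(\omega^{\vee})C(\omega)$, an endomorphism of $\Sym^m(V)$.

\begin{lemma} \label{lem:even}
For generic $\omega$, the minimal polynomial of $T(\omega)$ has degree at least $n-1$.
\end{lemma}

\begin{proof}
Let $s$ be this degree, and assume $n \ge 2$. Define $S(\omega)$ in the same way as $T(\omega)$, with the adjugate in place of the inverse. It is polynomial in $\omega$, so its minimal polynomial has degree at most $s$ for every $\omega$.

Let $r=\lfloor n/2 \rfloor$, let $u_1,v_1,\ldots,u_r,v_r$ be part of a basis of $V$, and put
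\begin{displaymath}
p=\sum_{j=1}^r (u_j^{m-1}v_j+u_jv_j^{m-1}).
\end{displaymath}
This polynomial is squarefree, since its restriction to the first coordinate plane is. Thus the powers $\ell^m$ with $p(\ell)=0$ span a hyperplane. Let $P$ be the linear space of forms $\omega$ with $C(\omega)p=0$. Summing $\ell^{2m}$ over a basis of that hyperplane shows that $\ker C(\omega)=\bC p$ for generic $\omega \in P$. For such $\omega$, the adjugate is a non-zero multiple of $p \otimes p$, so $S(\omega)$ is a non-zero multiple of $C(p^2)C(\omega)$. Hence $C(p^2)C(\omega)$ has minimal polynomial of degree at most $s$ for all $\omega \in P$.

Let $\ell_j,\ell_j'$ be the dual basis vectors to $u_j,v_j$, and take $\omega=\sum_j j(\ell_j^{2m}+(\ell_j')^{2m}) \in P$. For $\ell$ and $\ell'$ among these $2r$ vectors, $\langle p^2,\ell^m(\ell')^m \rangle$ is proportional to the coefficient of $a^mb^m$ in $p(a\ell+b\ell')^2$. It is a constant $\kappa>0$ if $\{\ell,\ell'\}=\{\ell_j,\ell_j'\}$ for some $j$, and is zero otherwise. So the non-zero eigenvalues of $C(p^2)C(\omega)$ are $\pm\kappa j$ for $1 \le j \le r$. Therefore $s \ge 2r$.
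\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\ulambda$ is odd then $(\bC^n,\omega_n)_n$ is regular by Theorem~\ref{thm:key}. Proposition~\ref{prop:univ} gives the required functor, from $\uRep_t(G_{\ulambda})$ over $\bQ(t)$.

Suppose we have one quadratic form and $e$ linear forms. For large $n$, the vectors representing the linear forms span a non-degenerate subspace of dimension $e$, which we split off. The structure is thus the image of one on $\one^{\oplus e} \oplus Y$, where $Y$ generates $\uRep(\mathbf{O}_{t-e})$ over ${}^*\bC$. This category is semi-simple pre-Tannakian, since $t-e$ is not an integer \cite[\S 9]{De3}.

In the remaining cases, suppose a functor $\cC \to \cV$ exists. It is exact and faithful, so it reflects isomorphisms. If some form has degree $2m \ge 4$, its catalecticant is therefore invertible in $\cC$, and $T$ is defined in $\cC$. Since $\Hom$ spaces in $\cC$ are finite dimensional, $T$ satisfies a monic polynomial. Then $T(\omega_n)$ satisfies one of the same degree for infinitely many $n$, contrary to Lemma~\ref{lem:even}.

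Otherwise, there is a quadratic form $q$ and another form $f$ of degree $d \ge 2$. Use $q^{-1}$ to contract two copies of $f$ along $d-1$ legs, and to turn the result into an endomorphism. For $q=\sum x_i^2$ and $f=\sum c_ix_i^d$, this is the diagonal matrix with entries $c_i^2$. So it generically has $n$ distinct eigenvalues, and we reach the same contradiction.
\end{proof}

\subsection{Derivations and \'etale algebras}

A \emph{derivation} of a tensor functor $\Phi$ consists of an object $W$ and natural maps $\delta_A \colon W \otimes \Phi(A) \to \Phi(A)$ that satisfy the Leibniz rule on tensor products. For the identity functor of a pre-Tannakian category, these are the maps from $W$ to the Lie algebra of the fundamental group.

\begin{lemma} \label{lem:der}
Suppose some $\lambda_i$ has size $d \ge 3$. Then an exact tensor functor $\Phi$ from $\cT$ to a rigid abelian tensor category has no non-zero derivation.
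\end{lemma}

\begin{proof}
Fix a non-zero $m \in M(\{1,\ldots,d\})$. Let $f_p \colon X^{\otimes d} \to X \otimes X^*$ be the diagram in which the point $p$ lies on a through strand, and the negative point takes the place of $p$ in a block labeled $m$. Then $f=\sum_p f_p$ is downward.

The downward diagrams out of $X \otimes X^*$ are the identity, the cap, and those that apply a block of size one to $X$. These three kinds have different targets. Composing with $f$ gives $f \ne 0$ in the first case, and $d \cdot \omega_m \ne 0$ in the second. In the third case it gives a sum of $d$ terms with distinct underlying partitions, which is non-zero if the label is. So $D(f,-)$ is injective, that is, the two-term complex $f$ is good. By Theorem~\ref{thm:pretan}, $f$ is surjective in $\cT$.

Now let $\delta$ be a derivation. The Leibniz rule gives $\delta_{\one}=0$. Naturality for $\omega_m$ then says that the composite
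\begin{displaymath}
W \to \Phi(X \otimes X^*) \to \Phi(X^*)^{\otimes d}
\end{displaymath}
vanishes, where the first map corresponds to $\delta_X$ and the second is dual to $\Phi(f)$. The second map is injective, so $\delta_X=0$. Thus $\delta$ vanishes on $X^*$, on mixed tensor powers, and on their subquotients.
\end{proof}

Let $\cK'$ be the category $\cK$ for the empty tuple, with any value of the parameter. The Lie algebra $X \otimes X^*$ acts on mixed tensor powers, and the action commutes with all diagrams made of strands. Acting termwise on complexes, we obtain a derivation $\delta$ of the identity functor of $\cK'$.

\begin{lemma} \label{lem:JM}
If $n>0$ and $A \in \cK'_n$ satisfies $\delta_A=0$, then $\gr_n(A)=0$.
\end{lemma}

\begin{proof}
By duality, $\delta_A$ corresponds to an endomorphism $\Omega_A$ of $X \otimes A$. When $A$ is a signed set $x$, this is the sum of the transpositions of the new point with the points of $x_+$, minus terms containing a cap. The functor $\gr_{n+1}$ kills the latter terms. So in general, $\gr_{n+1}(\Omega_A)$ acts on $X \otimes H^i(\gr_n A)$ as a Jucys--Murphy element. Its eigenvalues on $X \otimes X_{\sigma}$ are the contents of the boxes that can be added to $\sigma_+$, and one of these is non-zero unless $\sigma_+$ is empty. As $\Omega_A=0$, every $\sigma$ occurring in the cohomology of $\gr_n(A)$ has $\sigma_+=\emptyset$. The same argument with $X^* \otimes A$ gives $\sigma_-=\emptyset$. Since $|\sigma|=n>0$, no $\sigma$ occurs.
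\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(a) Let $E$ be an \'etale algebra. It is commutative and has a separability idempotent; see \cite[\S 4]{HS3}. In elemental notation, this is a map $\sum a_i \otimes b_i \colon \one \to E \otimes E$ with $\sum a_ib_i=1$ and $\sum ua_i \otimes b_i=\sum a_i \otimes ub_i$.

Setting all blocks to zero gives a tensor functor $\cK \to \cK'$ that commutes with each $\gr_n$. The image $E'$ of $E$ is again a commutative algebra with a separability idempotent, and $\delta_{E'}$ is a derivation of it. Apply $\delta_{E'}$ to the first factor in the last identity above, and multiply. We get
\begin{displaymath}
\delta(u)+u\sum \delta(a_i)b_i=u\sum \delta(a_i)b_i,
\end{displaymath}
so $\delta_{E'}=0$. If $E \in \cK_n$ with $n>0$, then $\gr_n(E)=\gr_n(E')=0$ by Lemma~\ref{lem:JM}, and so $E \in \cK_{n-1}$ by Proposition~\ref{prop:t}(a). Hence $E$ lies in the heart of $\cK_0$, which consists of sums of copies of $\one$.

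(b) Apply Lemma~\ref{lem:der} to the identity functor.

(c) As $\uRep(\GL_s)$ is semi-simple, it is the heart of $\cK'$ for the parameter $s$. Suppose $\Phi$ is an exact tensor functor from $\cT$ to it. Then $\delta$ induces a derivation of $\Phi$, which vanishes by Lemma~\ref{lem:der}. As in (a), it follows that $\Phi(X)$ is a sum of copies of $\one$, and so some exterior power of it is zero. This is impossible, because $\Phi$ is faithful and no exterior power of $X$ is zero.
\end{proof}

\end{document}
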